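\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dc}{\mathord{\downarrow}}
\newcommand{\uc}{\mathord{\uparrow}}
\newcommand{\Adh}{\mathsf{Adh}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BSM}{\mathcal{B}\Sigma_1[\mathord{<},\mathsf{mod}]}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prule}{Rule}

\begin{document}

\title{Branching WQOs on words and separability with an unbounded modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zetzsche proved that for his parameterized well-quasi-orderings (WQOs) on
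words, computing downward closures and deciding separability by piecewise
testable languages (PTLs) reduce to the simultaneous unboundedness problem.
Our first main result proves this, under the same hypothesis, for a larger
class of WQOs, defined by transducers that may branch and copy. The larger
class yields families of PTLs that no parameterized WQO contains.
Our second main result concerns Petri net languages. For these, separability
remains decidable when the PTLs are combined with $\BSM$, where the modulus is
not fixed in advance. Separability by $\BSM$ was known to be decidable for
regular languages and undecidable for second-order pushdown languages. We show
that it is already undecidable for deterministic one-counter languages.
\end{abstract}

\maketitle

\section{Introduction}
An infinite-state system is often analyzed through a regular language that
stands in for its behaviors. Such a language should be computable, and it
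should be precise enough to prove the property at hand. This paper improves the
precision that can be had for two kinds of regular abstractions, downward
closures and separators.

\subsection*{Downward closures}
For the subword ordering, downward closures are computable in a full trio
exactly when the simultaneous unboundedness problem (SUP) is
decidable~\cite{Zet15}. This condition holds for Petri nets~\cite{HMW10} and for
higher-order recursion schemes~\cite{CPSW16}. Zetzsche~\cite{Zet18} showed that
it suffices for all \emph{parameterized WQOs}, which arise from the subword
ordering through rational functions and conjunctions. Later work computed
closures for priority orderings, for context-free languages~\cite{AZ23} and
then for amalgamation systems~\cite{ASSZ24}. Those algorithms use the structure
of the systems. For arbitrary full trios with decidable SUP, the theorem
of~\cite{Zet18} is the most general one we know.

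\subsection*{Separability}
Decidability of the SUP also characterizes decidable separability by piecewise
testable languages (PTLs), for subwords~\cite{CMRZZ17} and for parameterized
WQOs~\cite{Zet18}. In these results the ordering is fixed first. It is harder
to decide whether \emph{some} ordering in an infinite family provides a
separator. The basic example is the logic $\BSM$, with one ordering for each
modulus. Extending a result on definability~\cite{CPS06}, Zetzsche proved that
separability by $\BSM$ is decidable for regular languages. He also proved it
undecidable for second-order pushdown languages~\cite{Zet18}.

The regular case has since been generalized~\cite{PRW19,PZ19} and solved in
polynomial time~\cite{PZ22}, always with regular inputs. For infinite-state
inputs, separability by arbitrary regular languages is decidable for Petri
nets~\cite{KM24} and undecidable for one-counter automata~\cite{CL17}. Neither
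fact determines the status of a subclass of separators such as $\BSM$.

\subsection*{Contribution}
We strengthen all three theorems of~\cite{Zet18}. On the conceptual side, we
replace rational functions by transductions with finitely many outputs, which
may also copy. The SUP still characterizes both algorithmic problems
(Theorem~\ref{thm:main}), and one new ordering can supply more separators than
any parameterized WQO contains (Proposition~\ref{prop:strict}).

On the technical side, we show that for Petri net languages one can add all of
$\BSM$ to the separators (Theorem~\ref{thm:vass}). To our knowledge, this is
the first decidability result for separability by $\BSM$ beyond regular
languages. A single counter with zero tests makes the problem undecidable
(Theorem~\ref{thm:oca}), which also settles the context-free case.

\section{Preliminaries}
We write $\sqsubseteq$ for the subword ordering. Let $\preceq$ be a WQO on
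$\Sigma^*$, and let $\dc L$ and $\uc L$ denote downward and upward closure. A
\emph{$\preceq$-PTL} is a finite Boolean combination of sets $\uc w$. An
\emph{ideal} is a non-empty, downward closed, directed set. Each ideal is the
downward closure of an ascending chain, and each downward closed set is a
finite union of ideals. The \emph{adherence} $\Adh(L)$ consists of the ideals
$I$ with $I\subseteq\dc(L\cap I)$; see~\cite{GS16}.

The $\sqsubseteq$-ideals are the products of \emph{atoms} $\{a,\varepsilon\}$
and $B^*$, where $\emptyset\ne B\subseteq\Sigma$. A product is \emph{reduced}
if no atom is included in an adjacent starred atom. Every $\sqsubseteq$-ideal
has exactly one reduced product~\cite{ACBJ04}.

A \emph{full trio} is a language class effectively closed under rational
transductions. Its \emph{SUP} asks, for $L\subseteq a_1^*\cdots a_n^*$ in the
class, whether every word of $a_1^*\cdots a_n^*$ is a subword of a word in $L$.

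A \emph{counter automaton} $\cA$ is a finite automaton whose edges carry
vectors in $\N^C$, for a finite set $C$ of counters. The \emph{weight} of a
path is the sum of its vectors. Let $\bar\cA(w)$ be the supremum, over
accepting runs on $w$, of the least coordinate of the weight. Here
$\sup\emptyset=0$ and $\min\emptyset=\omega$. We call $\cA$ \emph{unbounded on
$L$} if $\sup_{w\in L}\bar\cA(w)=\omega$. Following~\cite{Zet18}, a WQO is an
\emph{EWUR} if
\begin{enumerate}
\item[(a)] the sets $\uc w$ are effectively regular,
\item[(b)] its ideals form a recursively enumerable set of regular languages,
and
\item[(c)] from an ideal $I$ one can compute a counter automaton $\cA_I$ that
is unbounded on exactly those $L\subseteq\Sigma^*$ with $I\in\Adh(L)$.
\end{enumerate}

\begin{thm}[{\cite[Section~4]{Zet18}}]\label{thm:known}
Let $\cC$ be a full trio with decidable SUP. It is decidable whether a given
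counter automaton is unbounded on a given language of $\cC$. For every EWUR
$\preceq$, downward closures are computable for $\cC$ and separability by
$\preceq$-PTL is decidable for $\cC$.
\end{thm}

A \emph{vector addition system with states (VASS)} is a finite automaton, with
$\varepsilon$-transitions, whose transitions add vectors in $\Z^k$ to $k$
counters. The counters must stay non-negative. A run is \emph{accepting} if it
leads from a specified initial configuration to a specified final one. The
accepted languages are the \emph{Petri net languages}. Their emptiness is
decidable~\cite{Mayr84}.

\section{Branching WQOs and main results}
The \emph{branching WQOs} are the orderings generated by three rules. The first
two are taken from~\cite{Zet18}.

\begin{prule}\label{rule:sub}
The subword ordering over any alphabet is a branching WQO.
\end{prule}

\begin{prule}\label{rule:conj}
The conjunction (intersection) of two branching WQOs on $\Sigma^*$ is a
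branching WQO.
\end{prule}

\subsection*{Orderings defined by branching transducers}
An \emph{ET0L transduction} $T$ from $\Sigma^*$ to $\Gamma^*$ is given by an
alphabet $N$, a symbol $S\in N$, a finite substitution $h_a$ from $N$ to $N^*$
for each $a\in\Sigma$, and a finite substitution $h$ from $N$ to $\Gamma^*$.
Substitutions may assign the empty set. We put
\[ T(a_1\cdots a_n)=h(h_{a_n}(\cdots h_{a_1}(S)\cdots)), \]
which is a finite set. For a WQO $\preceq$ on $\Gamma^*$, define
\[ u\preceq_T v\quad\Longleftrightarrow\quad T(u)\subseteq\dc T(v). \]
This is a WQO by Higman's lemma.

\begin{prule}\label{rule:trans}
If $\preceq$ is a branching WQO on $\Gamma^*$ and $T$ is an ET0L transduction
from $\Sigma^*$ to $\Gamma^*$, then $\preceq_T$ is a branching WQO.
\end{prule}

Every rational transduction with finitely many outputs per input is an ET0L
transduction: put it in real-time form and use right-linear rules. The
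\emph{parameterized WQOs} of~\cite{Zet18} result from restricting
Rule~\ref{rule:trans} to total rational functions.

\subsection*{Examples}
Let $T(w)$ be the set of maximal $\#$-free factors, or blocks, of $w$. The
$\sqsubseteq_T$-PTLs are the Boolean combinations of properties ``some block
has the subword $x$''. If $\#$ ends a session of a protocol, such separators
can say what happens within one session.

HDT0L functions are ET0L transductions up to reversal of the input, and
reversal is itself one. Every polyregular function, and in particular every
function computed by a two-way transducer, is a composition of HDT0L
functions~\cite{Ngu19}. So iterating Rule~\ref{rule:trans} yields
$\sqsubseteq_f$ for all these functions $f$.

The extension is proper even if one only compares the available separators.

\begin{prop}\label{prop:strict}
Let $\Sigma=\{a,b\}$. There is a branching WQO for which all languages
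$\Sigma^*a^n\Sigma^*$, $n\in\N$, are PTLs. No parameterized WQO has this
property.
\end{prop}

\subsection*{Main result}
\begin{thm}\label{thm:main}
The following conditions on a full trio $\cC$ are equivalent.
\begin{enumerate}
\item $\cC$ has a decidable SUP.
\item Downward closures are computable for $\cC$ with respect to every
branching WQO.
\item Separability by $\preceq$-PTL is decidable for $\cC$ for every branching
WQO $\preceq$.
\end{enumerate}
\end{thm}

The $\sqsubseteq_T$-PTLs are generated by the sets
$\{w\mid x\in\dc T(w)\}$, so we obtain the following.

\begin{cor}
Let $T$ be an ET0L transduction and $\cC$ a full trio with decidable SUP.
Separability by Boolean combinations of the sets $\{w\mid x\in\dc T(w)\}$,
$x\in\Gamma^*$, is decidable for $\cC$.
\end{cor}

\subsection*{Separability with an unbounded modulus}
The logic $\BSM$ consists of the Boolean combinations of existential
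first-order sentences on words. They may use the order, the letters, and the
residues of positions and of the length modulo arbitrary numbers. For a fixed
modulus, the definable languages are the PTLs of a parameterized WQO. Our
second main result leaves the modulus free.

\begin{thm}\label{thm:vass}
Let $\preceq$ be a branching WQO, or any other EWUR. It is decidable whether
two given Petri net languages are separable by a Boolean combination of
$\preceq$-PTLs and $\BSM$ languages. In particular, separability by $\BSM$ is
decidable for Petri net languages.
\end{thm}

The last sentence is the case of the subword ordering. The theorem does not
extend to all full trios with decidable SUP, nor even to context-free
languages.

\begin{thm}\label{thm:oca}
Separability by $\BSM$ is undecidable for deterministic one-counter languages.
\end{thm}

\section{Computing closures by gauges}\label{sec:gauges}
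In Theorem~\ref{thm:main}, each of (2) and (3) implies (1), already for the
subword ordering~\cite{Zet15,CMRZZ17}. By Theorem~\ref{thm:known}, it remains
to show that branching WQOs are EWURs. Under Rule~\ref{rule:trans}, one input
may have to cover several ideals with different outputs. We therefore carry a
stronger property through the rules.

A sequence $(v_n)$ of words \emph{dominates} a language $R$ if each $x\in R$
satisfies $x\preceq v_n$ for all but finitely many $n$. A \emph{gauge} for $R$
is a counter automaton $\cB$ without $\varepsilon$-edges such that, for every
sequence $(v_n)$,
\[ \bar\cB(v_n)\to\infty\quad\Longleftrightarrow\quad
(v_n)\text{ dominates }R. \]
A WQO is \emph{gauged} if the sets $\uc w$ are effectively regular and a gauge
can be computed for each regular language.

\begin{lem}\label{lem:ewur}
Every gauged WQO is an EWUR.
\end{lem}

The next lemma pulls a counter automaton back along an ET0L transduction. It
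measures a large tree by the branching along a few of its paths, an idea used
for the diagonal problem in~\cite{CPSW16}.

\begin{lem}\label{lem:pull}
Given an ET0L transduction $T$ and an $\varepsilon$-free counter automaton
$\cB$, one can compute an $\varepsilon$-free counter automaton $\cB'$ and a
number $M\ge2$ such that for all $u$,
\[ \bar\cB'(u)\ \le\ \sup_{v\in T(u)}\bar\cB(v)\ \le\ M^{\bar\cB'(u)+1}. \]
Moreover, $\{u\mid T(u)\cap R\ne\emptyset\}$ is effectively regular for
regular $R$.
\end{lem}

Theorem~\ref{thm:main} now follows from:

\begin{prop}\label{prop:gauged}
Every branching WQO is gauged.
\end{prop}

\section{Separability with modular predicates}\label{sec:mod}
We turn to Theorems~\ref{thm:vass} and~\ref{thm:oca}. From now on, the alphabet
includes an end marker $\$$ that does not occur in the input languages $K$ and
$L$.

Positions are numbered from $0$, and \emph{a factor keeps the positions it has
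in the surrounding word}. Let $\tau_d(w)$ be the word over $\Sigma\times\Z_d$
obtained by attaching to each letter its position modulo $d$. The set
$\kappa_d(w)$ of letters of $\tau_d(w)$ is the \emph{$d$-content} of $w$. For
$X\subseteq\Sigma\times\Z_p$ and $p\mid d$, let $X^{(d)}$ be the preimage of
$X$ in $\Sigma\times\Z_d$. For a path in a VASS, content and \emph{length}
$|\cdot|$ refer to the word it reads. The position of a configuration in an
accepting run is the number of letters read so far.

Write $u\equiv_k v$ if $u$ and $v$ have the same subwords of length at most
$k$. This is a congruence. A word is \emph{$k$-rich in $B$} if it is a product
of $k$ words, each containing all letters of $B$. Two words over $B$ that are
$k$-rich in $B$ are $\equiv_k$-equivalent. A language is definable in $\BSM$
exactly when, for some $d$ and $k$, it is a union of classes of the equivalence
$\tau_d(u\$)\equiv_k\tau_d(v\$)$; see~\cite{CPS06,Zet18}.

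Fix an EWUR $\preceq$. Write $u\sim_n v$ if
$\tau_{n!}(u\$)\equiv_n\tau_{n!}(v\$)$ and the same words of length at most $n$
lie $\preceq$-below $u$ and $v$. The separators of Theorem~\ref{thm:vass} are
the languages that are unions of $\sim_n$-classes for some $n$. Hence
\begin{equation}\label{eq:insep}
K,L\text{ are inseparable}\iff
\forall n\ \exists u\in K\ \exists v\in L\colon\ u\sim_n v.
\end{equation}
Separability is semi-decidable, since separators are effectively regular and
each can be checked by two emptiness tests. We show in three parts that
inseparability is semi-decidable too.

\subsection*{Part I: Certificates}
Let $V$ and $W$ be VASS for $K$ and $L$. For an ideal $I$, let $V_I$ simulate
$V$ and $\cA_I$ on the same word and then read $\$$. Its transitions keep the
vectors of $\cA_I$ as \emph{weights}, which do not affect acceptance. Define
$W_I$ likewise.

Let $\rho$ be an accepting run with steps $e_1,\dots,e_s$ and configurations
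$c_0,\dots,c_s$. A \emph{pump} for $\rho$ is a tuple $\pi=(\pi_0,\dots,\pi_s)$
of paths for which there are vectors $\bu_0,\dots,\bu_{s+1}\in\N^k$ with
$\bu_0=\bu_{s+1}=0$ such that $\pi_i$ is a run from $c_i+\bu_i$ to
$c_i+\bu_{i+1}$. Then
\[ \rho[\pi]=\pi_0e_1\pi_1\cdots e_s\pi_s \]
is an accepting run. Pumps are closed under componentwise concatenation, the
vectors being added. This is the amalgamation of runs from~\cite{Jan90,LS15};
see also~\cite{ASSZ24}.

A \emph{split run} is an accepting run cut into non-empty \emph{parts}. If
$\rho$ is split, we split $\rho[\pi]$ by putting $\pi_i$ in the part of $e_i$,
and $\pi_0$ in the first part. A \emph{pattern} consists of a number $p\ge1$
and a sequence $X_1,\dots,X_m$. Each $X_j$ is a letter (an \emph{anchor}) or a
non-empty subset of $\Sigma\times\Z_p$ (a \emph{window}). A run with $m$ parts
\emph{fits} the pattern if its $j$-th part reads $X_j$ when $X_j$ is an anchor,
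and has $p$-content included in $X_j$ when $X_j$ is a window. Let $\pos(\rho)$
be the vector of positions of the anchors, and put
$\delta(\pi)=\pos(\rho[\pi])-\pos(\rho)$.

A \emph{realization} of the pattern is a split run $\rho$ with a finite set
$\Pi$ of pumps such that:
\begin{enumerate}
\item[(R1)] The runs $\rho$ and $\rho[\pi]$, $\pi\in\Pi$, fit the pattern, and
all components of all $\pi\in\Pi$ have length divisible by $p$.
\item[(R2)] For each window $X_j$ there are $\pi,\pi'\in\Pi$ and a component
index $i$ in part $j$ such that $\ell=|\pi_i|>0$ and $\pi'_i$ has
$\ell$-content $X_j^{(\ell)}$ in $\rho[\pi']$.
\item[(R3)] Some $\pi\in\Pi$ has positive total weight in every coordinate.
\end{enumerate}
A \emph{certificate} consists of an ideal $I$, a pattern, and realizations
$(\rho,\Pi)$ in $V_I$ and $(\sigma,\Pi')$ in $W_I$, such that
\begin{enumerate}
\item[(R4)] $\pos(\rho)-\pos(\sigma)$ lies in the group generated by the
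vectors $\delta(\pi)$, $\pi\in\Pi\cup\Pi'$.
\end{enumerate}
A group condition of this kind appears in the modular separability of
reachability sets~\cite{CCLP17}. All four conditions are decidable, so
certificates can be enumerated.

\begin{prop}\label{prop:sound}
If there is a certificate, then $K$ and $L$ are inseparable.
\end{prop}

\subsection*{Part II: Finding periods}
A certificate has a single period $p$, whereas the words in~\eqref{eq:insep}
may show new structure at every modulus. For finite automata, \cite{Zet18}
bounds the periods in terms of the number of states. We replace that bound by a
compactness argument.

Fix a non-principal ultrafilter on $\N$. ``Almost all $n$'' means a set in this
ultrafilter. In Parts II and III, a \emph{family} $x=(x_n)$ of words or runs
need only be defined for almost all $n$. Factors of families are taken
termwise, and a factorization has a number of factors independent of $n$. A
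quantity with finitely many possible values takes one of them for almost all
$n$. We use that value without comment, as in $\kappa_d(x)$. A numerical
quantity is \emph{bounded} if some constant bounds it for almost all $n$.

We often \emph{diagonalize}. Given properties $P_1,P_2,\dots$ that each hold
for almost all $n$, let $i(n)$ be the largest $i\le n$ such that
$P_1,\dots,P_i$ hold at $n$. For each $j$, we then have $i(n)\ge j$ for almost
all $n$.

Write $x\approx y$ if for all $d,k$ we have $\tau_d(x_n)\equiv_k\tau_d(y_n)$
for almost all $n$. Call $x$ \emph{$d$-saturated} if $\kappa_d(x)\ne\emptyset$
and, for each $k$, almost all $\tau_d(x_n)$ are $k$-rich in $\kappa_d(x)$. For
families of runs, these notions refer to the words read. The first lemma adapts
Almeida's factorization theorem for $\mathcal{J}$-trivial
semigroups~\cite{Alm90}.

\begin{lem}\label{lem:cut}
Let $x\approx y$ and $p\ge1$. There are factorizations $x=x^1\cdots x^m$ and
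$y=y^1\cdots y^m$ with $x^j\approx y^j$ such that, for each $j$, the factors
$x^j,y^j$ are both single letters or both $p$-saturated.
\end{lem}

Let $S$ be a factor of a family of accepting runs, and let $B$ be the set of
counters bounded on $S$. The \emph{control} of a configuration is its state
together with the values of the counters in $B$. The finite graph $G_t(S)$ has
as nodes the pairs (control, position modulo $t$) that occur in $S$. Its edges
are the steps of $S$ between these nodes, labeled by transitions. We call $S$ a
\emph{$t$-core} if $G_t(S)$ is strongly connected and:
\begin{enumerate}
\item[(C1)] In every factorization of $S$, some factor has unbounded length,
uses all edges of $G_t(S)$, and has no bounded counter outside $B$.
\item[(C2)] For every multiple $d$ of $t$, the graph $G_t(S)$ has a closed walk
of length congruent to $t$ modulo $d$.
\end{enumerate}

\begin{lem}\label{lem:core}
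Let $R$ be a factor of a family of accepting runs, and suppose $R$ is
$d$-saturated for every $d$. There are a factor $S$ of $R$ and a number $t_0$
such that, for every multiple $t$ of $t_0$, $S$ is a $t$-core with
$\kappa_t(S)=\kappa_t(R)$.
\end{lem}

Since all multiples of $t_0$ work, the two systems can agree on a period. Call
a pair $(R,R')$ of factors an \emph{anchor pair} if $R\approx R'$ and both read
a single letter. Call it a \emph{window pair} if, for some $t$, both have the
same $t$-content $C$ and each contains a $t$-core of $t$-content $C$.

\begin{prop}\label{prop:decomp}
Let $\rho\approx\sigma$ be families of accepting runs that read non-empty
words. There are factorizations $\rho=\rho^1\cdots\rho^m$ and
$\sigma=\sigma^1\cdots\sigma^m$ in which every $(\rho^j,\sigma^j)$ is an anchor
pair or a window pair.
\end{prop}

\subsection*{Part III: Pumping inside cores}
Proposition~\ref{prop:decomp} supplies a pattern, and Higman's lemma supplies
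pumps. To obtain (R2), we reorder a high power of a pump inside a core. This
uses Rackoff's argument~\cite{Rac78}, in the form found in~\cite{LS19}, and the
iteration technique of Lambert~\cite{Lam92}.

\begin{prop}\label{prop:complete}
If $K$ and $L$ are inseparable, then there is a certificate.
\end{prop}

Propositions~\ref{prop:sound} and~\ref{prop:complete} make inseparability
semi-decidable. Together with Lemma~\ref{lem:ewur} and
Proposition~\ref{prop:gauged}, this proves Theorem~\ref{thm:vass}.

\subsection*{Undecidability}
With zero tests, the contents themselves can carry out a computation. We encode
the configurations of a two-counter machine as numbers, following
Minsky~\cite{Min67}, and these numbers as positions of letters. One language
computes successor configurations. The other feeds them back and keeps the
positions aligned modulo powers of $6$. Theorem~\ref{thm:oca} follows from:

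\begin{prop}\label{prop:oca}
From a deterministic two-counter machine one can construct deterministic
one-counter languages that are separable by $\BSM$ if and only if the machine
halts from zero counters.
\end{prop}

\subsection*{Future work}
Our algorithms combine two enumerations and give no complexity bounds. We also
leave open separability by $\BSM$ when one language is context-free and the
other is regular.

\appendix

\section{Proof of Proposition~\ref{prop:strict}}
Let $T(w)$ be the set of factors of $w$ that lie in $a^*$. Each
$\Sigma^*a^n\Sigma^*$ is upward closed for $\sqsubseteq_T$, and hence a PTL.

Now let $\preceq$ be parameterized. By induction on the rules, it is a finite
conjunction of orderings $\sqsubseteq_g$ with total rational functions $g$. By
the bimachine theorem~\cite{Eil74}, there is a morphism $\theta$ into a finite
monoid with the following property. For each of these $g$ and each $n\ge1$, the
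word $g(a_1\cdots a_n)$ is a product of $n$ words, the $i$-th depending only on
$\theta(a_1\cdots a_{i-1})$, $a_i$ and $\theta(a_{i+1}\cdots a_n)$. So
$xy\preceq xzy$ whenever $xy\ne\varepsilon$, $\theta(xz)=\theta(x)$ and
$\theta(zy)=\theta(y)$.

Choose $N\ge1$ such that all $N$-th powers in the monoid are idempotent. Put
$\alpha=a^N$ and $\gamma=(\alpha b\alpha)^N$. The words $\gamma\alpha$,
$\alpha\gamma$, $\gamma\gamma$ all have the image $\theta(\gamma)$. Thus, in a
product from $\gamma\{\alpha,\gamma\}^*\gamma$, inserting $\alpha$ or $\gamma$
between two adjacent factors moves upward in $\preceq$. Inserting copies of
$\alpha$ creates the factor $a^{3N+1}$. Inserting $\gamma$ between all adjacent
factors destroys it. So an infinite ascending chain enters and leaves
$\Sigma^*a^{3N+1}\Sigma^*$ infinitely often. But membership in a PTL is
eventually constant along every ascending chain.\qed

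\section{Proofs for Section~\ref{sec:gauges}}
We use two observations. First, the product of $\varepsilon$-free counter
automata with disjoint counters computes the minimum of their values. So a
product of gauges is a gauge for the union of their languages. The empty
product accepts everything and has no counters. Second, if $\cB$ is a gauge for
an ideal $I$, then for every language $R$,
\begin{equation}\label{eq:gauge}
I\subseteq\dc R\iff\cB\text{ is unbounded on }R.
\end{equation}
Indeed, as $I$ is generated by an ascending chain, both sides say that some
sequence in $R$ dominates $I$.

\begin{proof}[Proof of Lemma~\ref{lem:ewur}]
Condition (a) is assumed. The downward closed sets are the complements of the
sets $\uc F$ with $F$ finite, so they can be enumerated as regular languages.
Such a set $D$ is an ideal iff some sequence in $D$ dominates $D$, that is, iff
a gauge for $D$ is unbounded on $D$. This is decidable by
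Theorem~\ref{thm:known} for regular languages, which gives (b). For (c),
restrict a gauge for $I$ to inputs in $I$. By~\eqref{eq:gauge}, the result is
unbounded on $L$ iff $I\subseteq\dc(L\cap I)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pull}]
A \emph{tree} for $u=a_1\cdots a_n$ has nodes labeled by triples $(p,X,q)$,
where $p,q$ are states of $\cB$ and $X\in N$. The root has a label $(p,S,q)$
with $p$ initial and $q$ final. A node $(p,X,q)$ at depth $i-1<n$ has children
\[ (p_0,X_1,p_1),\dots,(p_{r-1},X_r,p_r), \]
where $X_1\cdots X_r\in h_{a_i}(X)$, $p_0=p$ and $p_r=q$. A node $(p,X,q)$ at
depth $n$ is a leaf, and it carries the weight of a path from $p$ to $q$ on a
word in $h(X)$. The total weights of these trees are exactly the weights of
accepting runs of $\cB$ on words in $T(u)$. Let $M\ge2$ bound the number of
children and the entries of the leaf weights.

Add to each label its \emph{support}, the set of counters with positive weight
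in the subtree. Correctness of supports is a local condition. A
\emph{$c$-fork} is a node with at least two children whose supports contain
$c$. Let $\varphi_c$ be the largest number of $c$-forks on a path from the
root, and let $\mu$ be the total weight. Then
\[ \varphi_c\le\mu(c)\le M^{\varphi_c+1}. \]
For the first inequality, each $c$-fork on a path has a child off the path with
$c$ in its support, and these children have disjoint subtrees. For the second,
induction on the tree shows that at most $M^{\varphi_c}$ leaves contribute to
$\mu(c)$.

For a suffix $s$ of $u$, let $Y(s)$ be the set of extended labels at which a
subtree for $s$ can be rooted. The set $Y(as)$ is computable from $a$ and
$Y(s)$, so a finite automaton can guess and verify these sets. The automaton
$\cB'$ does so. It also guesses a root label in $Y(u)$ and follows one path for
each counter, remembering which paths are at the same node. On each letter it
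expands each current node once, requiring all children to lie in the set $Y$ of
the remaining suffix. Each path moves to a child or stops. Counter $c$ is
incremented when its path meets a $c$-fork.

Unvisited children can always be completed to subtrees. So $\bar\cB'(u)$ is the
supremum of $\min_c\varphi_c$ over the trees for $u$, and the inequalities
follow. Finally, $\cB'$ accepts $u$ iff $\cB$ accepts some word of $T(u)$. This
gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauged}]
\emph{Rule~\ref{rule:sub}.} The sets $\uc w$ are effectively regular. For
regular $R$, one can compute $\dc R$ as a finite union of products of atoms. It
therefore suffices to gauge one product. Replace each atom $\{a,\varepsilon\}$
by $a$ and each atom $B^*$ by a power of a word listing $B$. The gauge guesses
an embedding of such a word in its input and counts each exponent in a separate
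counter.

\emph{Rule~\ref{rule:conj}.} Intersect the two sets $\uc w$ and take the
product of the two gauges.

\emph{Rule~\ref{rule:trans}.} Let $\preceq$ be gauged, and thus an EWUR. The
upward closure of $u$ for $\preceq_T$ is
$\bigcap_{x\in T(u)}\{v\mid T(v)\cap\uc x\ne\emptyset\}$, which is effectively
regular by Lemma~\ref{lem:pull}.

Given a regular $R$, we first compute ideals $I_1,\dots,I_k$ with union
$\dc T(R)$, by testing all finite sets of ideals. The inclusion
$T(R)\subseteq\bigcup_jI_j$ is decidable by the last assertion of
Lemma~\ref{lem:pull}. Let $\cB_j$ be a gauge for $I_j$ and $\cB'_j$ its
pullback. By~\eqref{eq:gauge}, $I_j\subseteq\dc T(R)$ holds iff $\cB'_j$ is
unbounded on $R$, which is decidable.

Each $T(u)$ is finite. So $(v_n)$ dominates $R$ for $\preceq_T$ iff, for every
$j$, each $x\in I_j$ lies in $\dc T(v_n)$ for all but finitely many $n$. Since
$I_j$ is generated by a chain, the condition for $j$ holds iff one can choose
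$w_n\in T(v_n)$, for all large $n$, so that $(w_n)$ dominates $I_j$. This is
equivalent to $\sup_{w\in T(v_n)}\bar\cB_j(w)\to\infty$, and hence to
$\bar\cB'_j(v_n)\to\infty$. The product of the $\cB'_j$ is thus a gauge for
$R$.
\end{proof}

\section{Proofs for Section~\ref{sec:mod}}

\subsection{Proof of Proposition~\ref{prop:sound}}
Fix $n$. Choose $x\in I$ above all words of $I$ of length at most $n$. The
ideal $I$ is not in the adherence of the complement of $I\cap\uc x$. So there
is $b\ge1$ such that $\bar\cA_I(w)\ge b$ implies $w\in I\cap\uc x$. The words
of length at most $n$ below such a $w$ are exactly those in $I$.

Let $d$ be a common multiple of $n!$, $p$, and all numbers $\ell$ from (R2) in
both realizations. By (R1), $\rho[\theta]$ fits the pattern for every product
$\theta$ of pumps in $\Pi$, since concatenating pumps shifts letters only by
multiples of $p$. Also, $\delta$ is additive on such products.

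For a window $X_j$, take $\pi,\pi',i,\ell$ from (R2) and put
$\theta_j=((\pi')^d\pi)^{dn}$. Its $i$-th component consists of $dn$ blocks
$(\pi'_i)^d\pi_i$, each of length congruent to $\ell$ modulo $d$. Consider its
occurrence in $\rho[\theta]$, for any product $\theta$ with factor $\theta_j$.
The first copy of $\pi'_i$ in each block has $\ell$-content $X_j^{(\ell)}$,
because this set is invariant under shifts by multiples of $p$. Any $d$
consecutive blocks start at all residues modulo $d$ within one class modulo
$\ell$. Together they therefore have $d$-content $X_j^{(d)}$. Hence the image
under $\tau_d$ of part $j$ is a word over $X_j^{(d)}$ that is $n$-rich in
$X_j^{(d)}$.

By (R4), there are $k_\pi\in[0,d-1]$ with
\[ \pos(\rho)+\sum_{\pi\in\Pi}k_\pi\delta(\pi)\equiv
\pos(\sigma)+\sum_{\pi\in\Pi'}k_\pi\delta(\pi)\pmod d. \]
Let $\theta$ be the product of all $\theta_j$, the $(db)$-th power of the pump
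from (R3), and all $\pi^{k_\pi}$ for $\pi\in\Pi$. Only the last group of
factors changes anchor positions modulo $d$. Define $\theta'$ from $\Pi'$ in
the same way. Let $\rho[\theta]$ read $u\$$ and let $\sigma[\theta']$ read
$v\$$. Then $u\in K$ and $v\in L$. Corresponding parts are
$\equiv_n$-equivalent under $\tau_d$, so
$\tau_d(u\$)\equiv_n\tau_d(v\$)$. Both runs have weight at least $b$ in every
coordinate. Thus $u\sim_n v$, and~\eqref{eq:insep} applies.\qed

\subsection{Proof of Lemma~\ref{lem:cut}}
First consider a family $z$ over any finite alphabet. Say that $z$ has
\emph{type} $\{a,\varepsilon\}$ if it is the letter $a$. Say that it has type
$B^*$ if it is over $B\ne\emptyset$ and, for each $k$, almost all $z_n$ are
$k$-rich in $B$.

Every family factors into families that have types. We prove this by induction
on its set $B$ of letters, the empty word being the empty product. If $z$ does
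not have type $B^*$, repeatedly cut off the shortest prefix containing all of
$B$. This happens a bounded number of times. Each prefix is a word over a
smaller alphabet followed by a letter, and the remainder is over a smaller
alphabet.

If the type of a factor is included in the starred type of a neighbor, merge
the two. The starred type is retained. This leads to a \emph{reduced}
factorization. The product of its types is the set of words that are subwords
of almost all $z_n$. By uniqueness of reduced products, this set determines the
sequence of types.

Now let $Y_1,\dots,Y_m$ be the reduced sequence of types of $\tau_p(x)$. Fix
$i$ and put $d=p\cdot i!$. Since $x\approx y$, reduced factorizations of
$\tau_d(x)$ and $\tau_d(y)$ have the same types. So corresponding factors are
$\equiv_i$-equivalent for almost all $n$. Project both factorizations to
modulus $p$ and reduce them by the same merges. The resulting types are
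$Y_1,\dots,Y_m$. Hence the following property $P_i$ holds for almost all $n$:
\begin{quote}
The words $x_n$ and $y_n$ have factorizations into $m$ factors such that the
$j$-th factors are $\equiv_i$-equivalent under $\tau_{p\cdot i!}$. Under
$\tau_p$, both equal the letter $a$ if $Y_j=\{a,\varepsilon\}$, and both are
over $B$ and $i$-rich in $B$ if $Y_j=B^*$.
\end{quote}
Diagonalize, and use at index $n$ the factorizations given by $P_{i(n)}$.
Equivalence at one modulus implies equivalence at its divisors, so these
factorizations are as required.\qed

\subsection{Proof of Lemma~\ref{lem:core}}
Put $C_d=\kappa_d(R)$. Call a factor of $R$ \emph{full} if, for every $i$, its
image under $\tau_{i!}$ is $i$-rich in $C_{i!}$ for almost all $n$.
Equivalently, it is $d$-saturated with content $C_d$ for all $d$. Full factors
have unbounded length. They have three further properties.

\emph{(F1) Every factorization of a full factor contains a full factor.} If a
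$kr$-rich word is cut into $r$ pieces, one piece is $k$-rich. So for each $i$,
one of the factors meets the $i$-th requirement. Some factor does so for
infinitely many $i$, and it is full.

\emph{(F2) A full factor is a product of two full factors.} Diagonalize over
the properties of being $2i$-rich in $C_{i!}$, and cut after $i(n)$ of the
$2i(n)$ pieces.

\emph{(F3) If $S^0,S^1,\dots$ are full and each is a factor of its predecessor,
then some full $S$ is a factor of all of them.} Let $P_i$ say that $S^i_n$ is a
factor of $S^{i-1}_n$ and is $i$-rich in $C_{i!}$. Take $S_n=S_n^{i(n)}$.

Choose a full $S^0$ whose set $B$ of bounded counters is maximal. Every full
factor of $S^0$ then has the same set $B$. For $i\ge1$, choose a full factor
$S^i$ of $S^{i-1}$ for which $G_{i!}(S^i)$ has as few edges as possible. Take
$S$ from (F3) and put $G_d=G_d(S)$. By minimality, every full factor of $S$
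uses all edges of $G_d$, for every $d$. With (F1), this gives (C1) for every
$t$. By (F2), each edge of $G_d$ is followed in $S$ by each edge of $G_d$. So
$G_d$ is strongly connected.

We claim that there are a control $c$ and a class $r+t_0\Z$ such that, for
every multiple $d$ of $t_0$ and every $r'\in r+t_0\Z$, the pair
$(c,r'\bmod d)$ is a node of $G_d$. Otherwise, for every control, every residue
class has a subclass at whose positions that control does not occur. Treating
the finitely many controls in turn, we reach a class at whose positions no
control occurs. This is impossible because $S$ has unbounded length.

Now let $t_0\mid t\mid d$. The graph $G_d$ has a path from $(c,r)$ to
$(c,r+t)$. It projects to a closed walk in $G_t$ of length congruent to $t$
modulo $d$. This proves (C2).\qed

\subsection{Proof of Proposition~\ref{prop:decomp}}
Call a pair of $\approx$-equivalent factors of $\rho$ and $\sigma$, reading
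non-empty words, \emph{bad} if it cannot be cut into anchor pairs and window
pairs. Suppose $(R^0,Q^0)=(\rho,\sigma)$ is bad. Given a bad pair
$(R^{i-1},Q^{i-1})$, apply Lemma~\ref{lem:cut} with $p=i!$ and cut the runs
accordingly. One resulting pair $(R^i,Q^i)$ is bad. It is not an anchor pair,
so both members are $i!$-saturated.

For each $d$, the non-empty sets $\kappa_d(R^i)=\kappa_d(Q^i)$ decrease with
$i$. They are thus equal to some $C_d$ for all large $i$. Let $P_i$ say that
$R^i_n$ is a factor of $R^{i-1}_n$, has $i!$-content $\kappa_{i!}(R^i)$, and is
$i$-rich in this content. Diagonalizing gives $R_n=R_n^{i(n)}$. The family $R$
is a factor of every $R^i$, and it is $d$-saturated with content $C_d$ for
every $d$. Construct $Q$ likewise.

By Lemma~\ref{lem:core}, there is one $t$ for which both $R$ and $Q$ contain
$t$-cores of content $C_t$. For large $i$, both $R^i$ and $Q^i$ have
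$t$-content $C_t$ and contain these cores. So $(R^i,Q^i)$ is a window pair, a
contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:complete}}
We include the form of Rackoff's argument that we need.

\begin{lem}\label{lem:rackoff}
For every VASS and every $H\ge1$ there is an $H'$ with the following property.
If each counter is at least $H'$ somewhere along a run, then from the first
configuration of that run one can reach a configuration where all counters are
at least $H$.
\end{lem}
\begin{proof}
Let there be $q$ states, and let $M$ bound the absolute values of the updates.
Put $\ell_0=0$, $H_r=H+M\ell_{r-1}$ and $\ell_r=qH_r^r+\ell_{r-1}$. We show
that with $r$ counters, $H'=H_r$ works and $\ell_r$ steps suffice. For $r=0$
there is nothing to prove. Otherwise, take the first configuration in which
some counter is at least $H_r$. After removing repetitions, it is reached in at
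most $qH_r^r$ steps. Ignore that counter and apply induction to the rest of the
run, in which each other counter still reaches $H_r$. During the resulting at
most $\ell_{r-1}$ steps, the ignored counter stays at least $H$.
\end{proof}

Suppose $K$ and $L$ are inseparable. Choose $u_n\in K$ and $v_n\in L$ with
$u_n\sim_n v_n$.

\emph{The ideal.} Let $I$ be the set of words $\preceq$-below almost all $u_n$.
The $v_n$ define the same set. The complement of $I$ is upward closed with a
finite basis, and almost no $u_n$ lies above a basis element. So almost all
$u_n$ belong to $I$, and $I$ is an ideal. For every set $Z$ in the ultrafilter,
we have $I\in\Adh(\{u_n\mid n\in Z\})$. Hence $\bar\cA_I(u_n)$ is not bounded.
We can thus choose accepting runs $\rho_n$ of $V_I$ on $u_n\$$ whose weight is
unbounded in every coordinate. Choose $\sigma_n$ in $W_I$ on $v_n\$$ likewise.

\emph{The pattern.} The families $(\rho_n)$ and $(\sigma_n)$ are
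$\approx$-equivalent. Split them by Proposition~\ref{prop:decomp}, and fix a
period and two cores for each window pair. Let $p$ be a common multiple of
these periods. An anchor pair contributes its letter to the pattern. A window
pair with content $C$ contributes $C^{(p)}$. Almost all $\rho_n$ and $\sigma_n$
fit this pattern. We construct a realization in $V_I$. The construction in
$W_I$ is the same.

\emph{The base run.} Annotate every step of $\rho_n$ by its source
configuration, its transition, and its position modulo $p$. Add flags marking
the first step of each part and the first and last steps of each core. In a
core, also record the edge of the core's graph. Compare counter values
componentwise and all other data by equality. This is a WQO, so by Higman's
lemma the annotated runs have a finite basis. We take this basis among the
almost all runs that fit the pattern, have the prevailing length modulo $p$,
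and use exactly the edges of the core graphs in their cores. Some basis element
$\rho$ embeds in almost all $\rho_n$.

Each flag occurs equally often in all these runs, so the embeddings match flags
in order. The gaps between embedded steps form a pump $\pi^n$ with
$\rho_n=\rho[\pi^n]$ as split runs. Its vector $\bu_i^n$ is the amount by which
the source configuration of the image of $e_i$ exceeds that of $e_i$. All
components have length divisible by $p$. So these pumps satisfy (R1), and
almost all of them satisfy (R3).

\emph{Condition (R2).} Fix a window $X_j=C^{(p)}$, with $t$-core $S$, graph
$G=G_t(S)$ and bounded counters $B$. Let $D$ be the set of other counters. The
family $S$ factors into embedded steps and components of $\pi^n$. By (C1),
there is an index $i$ such that the family $(\pi_i^n)$ lies in $S$, has
unbounded length, uses all edges of $G$, and is unbounded in every counter of
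$D$. By the annotation, $\pi_i^n$ is a closed walk at a fixed node $g$ of $G$,
and $\bu_i^n,\bu_{i+1}^n$ vanish on $B$.

The supports of $\bu_i^n$ and $\bu_{i+1}^n$ are constant for almost all $n$.
Fix one such $n$ for which $\pi_i^n$ has positive length and uses all edges.
Put $\pi=\pi^n$, $\bu=\bu_i^n$, $\bv=\bu_{i+1}^n$ and $\ell=|\pi_i|$. Note that
$t\mid p\mid\ell$.

By (C2), $G$ has a closed walk of length congruent to $t$ modulo $\ell$. Splice
it into $\pi_i$, and let $z$ be the $(\ell/t)$-th power of the result. Then $z$
is a closed walk at $g$. Each of its $\ell/t$ rounds uses all edges of $G$, and
the rounds are shifted by $t$ modulo $\ell$. So $z$ has $\ell$-content
$C^{(\ell)}=X_j^{(\ell)}$ whenever it starts at a position that agrees with $g$
modulo $t$. It remains to build a pump containing $z$.

Write $\Delta$ for the effect of a path. View $G$ as a VASS with only the
counters $D\setminus\supp\bu$. In almost all $\pi_i^n$, these counters start
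with their values in $c_i$, and each of them is unbounded. By
Lemma~\ref{lem:rackoff} they can be made simultaneously as large as we like,
after which a simple path returns to $g$. So there is a closed walk $\alpha$ at
$g$ that, on $D\setminus\supp\bu$, is executable from $c_i$ and has strictly
positive effect. The same argument applies to reversed runs. It gives a closed
walk $\beta$ at $g$ that, on $D\setminus\supp\bv$, is executable ending in
$c_i$ and has strictly negative effect. Walks in $G$ keep the counters in $B$
non-negative, and closed walks leave them unchanged.

For large $N$, the vectors
\[ \bu'=N\bu+\Delta(\alpha),\qquad \bv'=N\bv-\Delta(\beta) \]
are therefore at least $1$ on $D$ and zero on $B$. Moreover, $\alpha$ is a run
from $c_i+N\bu$ to $c_i+\bu'$, and $\beta$ is a run from $c_i+\bv'$ to
$c_i+N\bv$. Increase $N$ so that the $N$-th power of $\pi_i$ uses every edge of
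$G$ more often than $\alpha z\beta$ does. The surplus edges form a balanced,
strongly connected multigraph. By Euler's theorem they form a closed walk $z'$
at $g$. Put $\zeta=zz'$. Then $\Delta(\zeta)=\bv'-\bu'$.

For $h\ge1$, monotonicity gives runs $\alpha^h$ from $c_i+hN\bu$ to $c_i+h\bu'$
and $\beta^h$ from $c_i+h\bv'$ to $c_i+hN\bv$. Between consecutive copies of
$\zeta$, the path $\zeta^h$ from $c_i+h\bu'$ visits the configurations
\[ c_i+(h-l)\bu'+l\bv',\qquad 0\le l\le h. \]
These are at least $h$ on $D$. So for large $h$, the path $\zeta^h$ is a run
ending in $c_i+h\bv'$.

Replacing the $i$-th component of the $(hN)$-th power of $\pi$ by
$\alpha^h\zeta^h\beta^h$ thus yields a pump $\pi'$. The new component has the
same length as the old one and is a closed walk at $g$. So $\pi'$ satisfies
(R1). The component contains $z$ and has $t$-content $C$, so its
$\ell$-content is exactly $X_j^{(\ell)}$. Put $\pi$ and $\pi'$ in $\Pi$. Doing
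this for all windows and adding a pump for (R3) gives a realization
$(\rho,\Pi)$. Obtain $(\sigma,\Pi')$ in the same way.

\emph{Condition (R4).} Let $a$ be the number of anchors. Let $H\le\Z^a$ be
generated by the vectors $\delta$ of all pumps arising from the embeddings of
$\rho$ and of $\sigma$. For each $d$, anchor pairs satisfy
$\pos(\rho_n)\equiv\pos(\sigma_n)\pmod d$ for almost all $n$. Hence
$\pos(\rho)-\pos(\sigma)\in H+d\Z^a$ for every $d$. In the finitely generated
abelian group $\Z^a/H$, only $0$ is divisible by every $d$. So
$\pos(\rho)-\pos(\sigma)$ is an integer combination of finitely many of the
generators. Adding their pumps to $\Pi$ and $\Pi'$ completes the
certificate.\qed

\subsection{Proof of Proposition~\ref{prop:oca}}
Let the machine have a non-halting initial state $q_0$. Represent counter
values $i,j$ by any number $2^i3^j5^k$. Associate the prime $r=2$ with the
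first counter and $r=3$ with the second. Define a partial function $F$ on pairs
$(q,x)$ with $x\ge1$ as follows.
\begin{itemize}
\item If $q$ increments the counter of $r$ and moves to $q'$, then
$F(q,x)=(q',rx)$.
\item If $q$ decrements that counter and moves to $q'$, or moves to $q''$ when
it is zero, then $F(q,x)=(q',5x/r)$ for $r\mid x$, and $F(q,x)=(q'',5x)$
otherwise.
\item On the halting state, $F$ is undefined.
\end{itemize}
The orbit $(q_0,x_0),(q_1,x_1),\dots$ with $x_0=1$ is finite iff the machine
halts. The function $F$ strictly increases the number. It also satisfies:
\begin{itemize}
\item[($*$)] If $x\equiv y\pmod{6^{i+1}}$, then $F(q,x)$ and $F(q,y)$ have the
same state and numbers congruent modulo $6^i$, provided $q$ is not halting.
\end{itemize}

\emph{The languages.} Use the letters $a,\sharp,\flat$ and $b_q,c_q$ for all
states $q$. A \emph{cell} is a word of length four. Its letters are, in order,
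$a$ or $\sharp$; $a$ or $\flat$; $a$ or some $b_q$; and $a$ or some $c_q$.
Cells are numbered from $0$.

Let $F(q,x)=(q',x')$. A \emph{step block for $(q,x)$} is a sequence of more
than $x'$ cells. It has $\sharp$ and $\flat$ in cell $0$, $b_q$ in cell $x$,
$c_{q'}$ in cell $x'$, and $a$ everywhere else. Let $K$ consist of the
concatenations of step blocks that begin with one for $(q_0,1)$.

A \emph{ruler block} has $6y$ cells for some $y\ge1$. It has $\sharp$ exactly
in cell $0$ and $\flat$ exactly in cell $y$. Every cell of it that contains
some $c_q$ also contains $b_q$. Let $L$ consist of the concatenations of ruler
blocks.

Both are deterministic one-counter languages. In a step block, the ratio
$(x'-x)/x$ is a fixed rational determined by $q$ and $x\bmod6$. The automaton
counts up to $x$, counts down at the corresponding rate, and tests for zero. In
a ruler block, it counts up to $y$ and then decrements once every five cells.

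\emph{If the machine does not halt, $K$ and $L$ are inseparable.} Let $d=4e$
and $k\ge1$. Choose $n\ge1$ so that $i\in[0,n-1]$ yields all pairs
$(q_i,x_i\bmod e)$ with $i\ge0$, and $i\in[1,n]$ yields all those with $i\ge1$.

Let $u$ be a concatenation of step blocks for
$(q_0,x_0),\dots,(q_{n-1},x_{n-1})$. Pad each block with at least $e$ cells
$aaaa$, so that its number of cells is divisible by $e$. Let $v$ be the ruler
block, for some $y>x_n$ divisible by $e$, that has $b_{q_i}$ in cell $x_i$ for
$0\le i\le n$, has $c_{q_i}$ in cell $x_i$ for $1\le i\le n$, and has no other
letters $b_q,c_q$.

In both words, the $d$-content consists of $a$ at all residues, $\sharp$ at
$0$, $\flat$ at $1$, $b_{q_i}$ at $4x_i+2$ for $i\ge0$, and $c_{q_i}$ at
$4x_i+3$ for $i\ge1$. Both lengths are divisible by $d$. Hence $u^k\in K$ and
$v^k\in L$ satisfy $\tau_d(u^k\$)\equiv_k\tau_d(v^k\$)$. As $e$ and $k$ were
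arbitrary, no separator exists.

\emph{If the machine halts, $K$ and $L$ are separable.} Let $q_n$ be the
halting state in the orbit, and put $e=6^n$. It suffices to show that no
$u\in K$ and $v\in L$ have the same $4e$-content, since having a given content
is definable in $\BSM$. Suppose they do. Then every letter other than $a$
occurs in $u$ and $v$ at the same cell numbers modulo $e$.

We first show, for $j=0,\dots,n$, that all cells of $u$ containing $\sharp$
have numbers divisible by $6^j$. This is trivial for $j=0$. Assume it for some
$j<n$. In $u$, the letters $\sharp$ and $\flat$ occupy the same cells. So in
$v$, all cells containing either letter have numbers divisible by $6^j$. Thus
$6^j\mid y$ in every ruler block of $v$, and every such block starts at a
multiple of $6^{j+1}$. The same then holds for the letters $\sharp$ in $u$. In
particular, all step blocks of $u$ start at cell numbers divisible by $e$.

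Next we show, for $i=0,\dots,n$, that $u$ has a step block for some $(q_i,x)$
with $x\equiv x_i\pmod{6^{n-i}}$. The first block serves for $i=0$. Given such
a block for $i<n$, property~($*$) shows that $u$ contains $c_{q_{i+1}}$ in a
cell congruent to $x_{i+1}$ modulo $6^{n-i-1}$. So does $v$, and that cell of
$v$ also contains $b_{q_{i+1}}$. Hence $u$ contains $b_{q_{i+1}}$ in such a
cell. Its step block starts at a multiple of $e$, so it is the block required
for $i+1$.

For $i=n$ we obtain a step block for the halting state, and there is none.\qed

\end{document}
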